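\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$\par\vskip3mm}

\newcommand{\Tt}{\mathcal{T}}

\begin{document}
\title[A short proof of Dickson splitting]{A Short Proof of the Dickson Splitting Theorem for Pseudocompact Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=C^*$ be the dual of a coalgebra over a field. Iovanov, N\u ast\u asescu and Torrecillas proved that $A$ is left semiartinian whenever the semiartinian part of each left $A$-module is a direct summand. We give a short elementary proof, with no localization and no reduction to local algebras or to domains. The same argument shows that the Jacobson radical of $A$ is nilpotent, which is a later theorem of Iovanov.
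\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a ring with a torsion theory on its left modules. The splitting problem asks what can be said about $A$ when the torsion part of each module is a direct summand. For the usual torsion over a commutative domain, Rotman \cite{Rot} showed that this forces $A$ to be a field. For the rational part of modules over the dual of a coalgebra, N\u ast\u asescu and Torrecillas \cite{NT} showed that it forces $A$ to be finite dimensional; a more direct proof is in \cite{I1}.

We are concerned with Dickson's torsion theory \cite{D}. A module is \emph{semiartinian} if each of its nonzero quotients has a simple submodule. This class is closed under submodules, quotients, direct sums and extensions, so every module $M$ has a largest semiartinian submodule $\Tt(M)$. One says that $A$ has the \emph{Dickson splitting property} if $\Tt(M)$ is a direct summand of $M$ for all left modules $M$. If $A$ is left semiartinian, then $\Tt(M)=M$ always, and the property holds trivially. The converse was once conjectured, but it fails for a ring constructed by Cozzens \cite{C}. Iovanov, N\u ast\u asescu and Torrecillas \cite[Theorem 3.3]{INT} proved the converse for pseudocompact algebras, that is, for duals of coalgebras.

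The proof in \cite{INT} is a sequence of reductions. The algebra is first shown to be semilocal. The splitting property is passed to the local corners $eAe$ by a result of \cite{NT}, and a localization theorem is proved to carry the conclusion back to $A$. The local case is then reduced to that of a domain, which is treated using endomorphisms of comodules. Later, Iovanov \cite{I2} showed that a left semiartinian pseudocompact algebra has nilpotent Jacobson radical. That paper quotes the splitting theorem from \cite{INT}, and we know of no other proof of it.

The proof below needs none of these reductions. If the radical $J$ is not nilpotent, linear algebra provides $a_n,b_n\in J$ such that
$$a_n\cdots a_2a_1\,b_1b_2\cdots b_n\neq 0\quad\text{for all }n.$$
Consider the element $(b_1,\,b_1b_2,\,b_1b_2b_3,\dots)$ in a suitable product of finite dimensional quotients of $A$. The $a_n$ show that it lies outside the semiartinian part, while the $b_n$ show that a splitting would put it inside. So the splitting property makes $J$ nilpotent, and the theorem follows by applying it once more, to $A/J$.

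The new point is the use of this two-sided product; the other ingredients have precedents. The argument with a direct product is the classical one for the group $\prod_n\mathbb{Z}/p^n\mathbb{Z}$, and it appears, with the powers of a single element, in \cite{I1} and \cite[Theorem 2.6]{INT}. Lemma \ref{l.chain} is a standard fact of Baire type, and Lemma \ref{l.bass} goes back to Bass \cite{B}. The inductive step of Proposition \ref{p.word} is a two-sided analogue of \cite[Lemma 1.3]{I2}, which is proved there by estimating Loewy lengths. We prove all of these, and quote only the textbook facts listed at the start of Section 1.

\section{General results}

Throughout, $C$ is a coalgebra over an arbitrary field $k$, and $A=C^*$ carries the finite topology. Modules are abstract left $A$-modules. We write $J$ for the Jacobson radical of $A$ and $J^n$ for its ordinary powers. For a subspace $V$ of $A$ or of $C$, $V^\perp$ is its orthogonal in the other space. We use the following facts; see \cite[Chapters 1 and 3]{DNR}.
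\begin{itemize}
\item[(a)] $A$ is a Hausdorff topological algebra. Its open ideals have finite codimension and their intersection is $0$.
\item[(b)] A subspace $V$ of $A$ is closed if and only if $V=V^{\perp\perp}$.
\item[(c)] $J=C_0^\perp$, where the coradical $C_0$ is a direct sum of finite dimensional subcoalgebras. Thus $J$ is closed, and $A/J\simeq C_0^*$ is a product $\prod_{i\in I}A_i$ of nonzero finite dimensional algebras.
\end{itemize}

\begin{lemma}\label{l.chain}
Let $V_1\subseteq V_2\subseteq\cdots$ be proper closed subspaces of a closed subspace $V$ of $A$. Then $\bigcup_nV_n\neq V$.
\end{lemma}
\begin{proof}
This is clear if the chain is eventually constant, so we may assume that it is strictly increasing. By (b) we can pick $c_n\in V_n^\perp\setminus V_{n+1}^\perp$. The $c_n$ are linearly independent modulo $V^\perp$, because $V_{n+1}^\perp$ contains $V^\perp$ and $c_{n+1},c_{n+2},\dots$, but not $c_n$. Hence some $f\in C^*$ vanishes on $V^\perp$ and has $f(c_n)=1$ for all $n$. Then $f\in V^{\perp\perp}=V$, and $f$ lies in no $V_n$.
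\end{proof}

The next lemma holds over any ring.

\begin{lemma}\label{l.bass}
Let $M$ be a semiartinian module, $x\in M$ and $a_1,a_2,\ldots\in J$. Then $a_n\cdots a_1x=0$ for some $n$.
\end{lemma}
\begin{proof}
Suppose that all the elements $x_n=a_n\cdots a_1x$ are nonzero. By Zorn's lemma there is a submodule $L$ maximal among those containing no $x_n$. As $L\neq M$, there is a simple submodule $S/L$ of $M/L$. By maximality $S$ contains some $x_n$. Then $x_{n+1}\in JS\subseteq L$, a contradiction.
\end{proof}

\section{The non-nilpotent case}

In this section we construct a module that does not split, whenever $J$ is not nilpotent.

\begin{proposition}\label{p.word}
If $J$ is not nilpotent, there are sequences $(a_n)_{n\geq1}$ and $(b_n)_{n\geq1}$ in $J$ such that $a_n\cdots a_1b_1\cdots b_n\neq0$ for all $n$.
\end{proposition}
\begin{proof}
Let $U=\{x\in A\mid J^nxJ^n\neq0\text{ for all }n\geq1\}$. Then $1\in U$ and $0\notin U$. By induction, starting from $1$, it suffices to find for each $x\in U$ elements $a,b\in J$ with $axb\in U$.

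The subspaces
$$V_n=\{a\in J\mid uaxv=0\text{ for all }u,v\in J^n\}$$
form an ascending chain. They are closed, since $J$ is closed and each map $a\mapsto uaxv$ is continuous. None of them equals $J$, since $J^{n+1}xJ^n\supseteq J^{n+1}xJ^{n+1}\neq0$. By Lemma \ref{l.chain} some $a\in J$ lies in no $V_n$, which means that $ax\in U$. The same argument on the right, applied to $ax$, gives $b\in J$ with $axb\in U$.
\end{proof}

\begin{proposition}\label{p.product}
If $J$ is not nilpotent, there is a module $P$ such that $\Tt(P)$ is not a direct summand of $P$.
\end{proposition}
\begin{proof}
Take $a_n,b_n$ as in Proposition \ref{p.word}. By (a), for each $n$ there is an ideal $I_n$ of finite codimension with $a_n\cdots a_1b_1\cdots b_n\notin I_n$. Put
$$P=\prod_{n\geq1}A/I_n,\qquad \lambda=(b_1,\ b_1b_2,\ b_1b_2b_3,\ \dots)\in P,$$
where the $n$-th coordinate is read modulo $I_n$. For every $n$, the $n$-th coordinate of $a_n\cdots a_1\lambda$ is nonzero. So $\lambda\notin\Tt(P)$ by Lemma \ref{l.bass}.

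Suppose that $\Tt(P)$ is a direct summand, and let $\pi:P\to P$ be an $A$-linear projection with kernel $\Tt(P)$. For every $m\geq 1$,
\begin{align*}
\lambda={}&(b_1,\ \dots,\ b_1\cdots b_m,\ 0,\ 0,\ \dots)\\
&+b_1\cdots b_m\cdot(\underbrace{0,\ \dots,\ 0}_{m},\ b_{m+1},\ b_{m+1}b_{m+2},\ \dots).
\end{align*}
The first term lies in a finite dimensional submodule, hence in $\Tt(P)$. Therefore $\pi(\lambda)\in J^mP$ for all $m$. Each $A/I_n$ has finite length and so is annihilated by a power of $J$. Thus every coordinate of $\pi(\lambda)$ is zero, and $\lambda\in\ker\pi=\Tt(P)$, a contradiction.
\end{proof}

\section{The splitting theorem for duals of coalgebras}

\begin{theorem}\label{t.main}
Let $A=C^*$ be a pseudocompact algebra with the Dickson splitting property for left modules. Then $A$ is left semiartinian, and $J$ is nilpotent.
\end{theorem}
\begin{proof}
By Proposition \ref{p.product}, $J^r=0$ for some $r$. Write $A/J=\Tt(A/J)\oplus X$, so that $X$ is a left ideal of $A/J=\prod_{i\in I}A_i$. Each $A_i$ is a finite dimensional two-sided ideal of this product, and so lies in $\Tt(A/J)$. Hence $A_iX\subseteq A_i\cap X=0$ for all $i$, which gives $X=0$. Thus $A/J$ is semiartinian. So is each $J^n/J^{n+1}$, being a quotient of a direct sum of copies of $A/J$. The filtration $A\supseteq J\supseteq\dots\supseteq J^r=0$ now shows that $A$ is left semiartinian.
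\end{proof}

This completes the proof of \cite[Theorem 3.3]{INT}. As a consequence we also recover \cite[Corollary 1.5]{I2}, which answers the two questions raised at the end of \cite{INT}.

\begin{corollary}
For a pseudocompact algebra $A$, the following conditions and their right-handed versions are all equivalent:
\begin{itemize}
\item[(i)] $A$ has the Dickson splitting property for left modules;
\item[(ii)] $A$ is left semiartinian;
\item[(iii)] $J$ is nilpotent and $A/J$ is finite dimensional.
\end{itemize}
\end{corollary}
\begin{proof}
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear, and (iii) is left-right symmetric. Assume (i). By Theorem \ref{t.main}, $A$ is left semiartinian and $J$ is nilpotent. To see that $I$ is finite we argue as in \cite[Proposition 1.1]{INT}. If $I$ is infinite, then $\prod_iA_i/\bigoplus_iA_i$ has a simple submodule $S$, generated by the class of an element $x$ of infinite support. Dividing this support into two infinite sets gives a central idempotent $e$ of $A/J$ such that both $ex$ and $(1-e)x$ have infinite support. Then $S=eS\oplus(1-e)S$ with both summands nonzero, a contradiction.
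\end{proof}

\begin{remark}
The products in Proposition \ref{p.word} cannot in general be replaced by the powers of one element, as they can when $A$ is a domain. In characteristic $p>0$, let $A=\varprojlim_n k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$, where the transition maps send the last variable to $0$. Then $f^p=0$ for all $f\in J$, although $x_1\cdots x_n\neq0$ for all $n$.
\end{remark}

\begin{remark}
The splitting property can be tested on the single module $Q=\prod_{n\geq1}A/J^n$. Indeed, if $\Tt(Q)$ splits off in $Q$, then the semiartinian part splits off in each direct summand of $Q$. The proof of Theorem \ref{t.main} then shows that $A/J$, and hence each $A/J^n$, is semiartinian. The proof of Proposition \ref{p.product} uses the finite dimension of $A/I_n$ only to know that this module is semiartinian and annihilated by a power of $J$. Since $\bigcap_nJ^n=0$ by (a), we may take $I_n=J^{r_n}$ there, for suitable $r_1<r_2<\cdots$. Then $P$ is a direct summand of $Q$, and it follows as before that $J$ is nilpotent and $A$ is left semiartinian.
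\end{remark}

\end{document}
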